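\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Isometric embeddings of finite Euclidean sets]{Dvoretzky type theorems for isometric embeddings of finite Euclidean sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ostrovskii asked whether every infinite-dimensional Banach space contains an isometric copy of every finite subset of Hilbert space. We prove that the answer is positive for all Banach spaces outside two classes: the asymptotically Hilbertian spaces, and the spaces whose cotype index is an even integer $q\ge 4$. In particular, it is positive for every equivalent norm on $\ell_p$ when $p$ is not an even integer, and for every space of trivial type.

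Inside the two classes we find further conditions that a counterexample must satisfy. For instance, its symmetric sequences must grow like the basis of one of $\ell_2,\ell_4,\ell_6,\ldots$ For equivalent norms on these spaces the question remains open.
\end{abstract}

\maketitle

\section{Introduction}

The following question is due to Ostrovskii~\cite{ost2015}, see also~\cite{kilost2017}. By the theorem of Dvoretzky~\cite{dvor1961}, a finite subset of Hilbert space embeds into any infinite-dimensional Banach space with distortion arbitrarily close to $1$. The question is whether the distortion can be removed altogether.

\begin{prob}
\label{ost-prob}
Does every infinite-dimensional Banach space contain an isometric copy of every finite subset of $\ell_2$?
\end{prob}

Let us say that a Banach space has \emph{property (D)} if it contains all these sets isometrically. All spaces are real. As usual, $p(Y)$ denotes the supremum of the types of $Y$, and $q(Y)$ the infimum of its cotypes.

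\begin{thm}
\label{main}
Suppose an infinite-dimensional Banach space $Y$ fails property (D). Then

i) $p(Y)=2$, and $q=q(Y)$ is an even integer;

ii) for every $K$ there is $C$ such that every $K$-unconditional sequence of unit vectors $y_1,\ldots,y_n\in Y$ satisfies
$$
C^{-1}n^{1/q}\le \|y_1+\dots+y_n\|\le Cn^{1/2};
$$

iii) $Y$ has weak cotype $q$.

In particular, either $q(Y)\in\{4,6,8,\ldots\}$ or $Y$ is asymptotically Hilbertian.
\end{thm}

\begin{rem}
A space is \emph{asymptotically Hilbertian} if there is $K$ such that for every $n$ some subspace of finite codimension has all its $n$-dimensional subspaces $K$-isomorphic to $\ell_2^n$. For $q=2$ condition (ii) is Pisier's property (H). By a theorem of Johnson, spaces with property (H) are asymptotically Hilbertian and reflexive, see~\cite[Section~4]{pis1988}. This gives the last claim of the theorem. Weak cotype is recalled in Section~\ref{main-sec}.
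\end{rem}

\begin{rem}
Theorem~\ref{main} is not a complete solution of Problem~\ref{ost-prob}. The spaces $\ell_2,\ell_4,\ell_6,\ldots$ satisfy (i)--(iii), and we do not know whether all their equivalent norms have property (D). The obstacle is described in Section~\ref{rest-sec}.
\end{rem}

Earlier results on Problem~\ref{ost-prob} either restrict the finite set or make an isometric assumption on the space. Affinely independent sets embed into every infinite-dimensional space, by Shkarin~\cite{shk2004}; another proof is in~\cite{kil2016}. Kilbane~\cite{kil2016} showed that sets without three collinear points embed into every space with $q(Y)=\infty$. He also deduced from Ball's theorem~\cite{ball1990} that $Y$ has property (D) if, for some $p$, it contains all the spaces $\ell_p^n$ \emph{isometrically}. To our knowledge the problem was open even for equivalent norms on $\ell_1$ or $\ell_3$.

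The main step towards Theorem~\ref{main} is an inequality that already gives the following finite-dimensional statement.

\begin{thm}
\label{lp}
Suppose $P\subset\ell_2$ is a finite set, $K\ge 1$, and $p\in[1,\infty]$ is not an even integer. Then there is $n=n(P,K,p)$ such that $P$ embeds isometrically into every normed space that contains a $K$-isomorphic copy of $\ell_p^n$.
\end{thm}

It matters here that $P$ is Euclidean. Kilbane~\cite{kil2018} proved that almost all finite subsets of $\ell_p$, $1<p<\infty$, embed into the spaces that contain $\ell_p^n$ uniformly. But for every $p\ne2$ some finite subset of $\ell_p$ does not embed into some renorming of $\ell_p$, see~\cite{kilost2017}.

The same inequality detects arbitrarily slow deviations from an even exponent. Recall that a basic sequence is \emph{subsymmetric} if it is unconditional and equivalent to all its subsequences.

\begin{thm}
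\label{symm}
Suppose a Banach space $Y$ fails property (D), and $(e_s)$ is a subsymmetric sequence of unit vectors in $Y$ or in a spreading model of $Y$. Then there are an even integer $p$ and a constant $C$ such that for all $m$
$$
C^{-1}m^{1/p}\le\|e_1+\dots+e_m\|\le Cm^{1/p}.
$$
\end{thm}

All our embeddings are restrictions of linear maps. We use random linear maps whose laws can be changed along one prescribed direction without being changed along the others. Concentration of measure, as in Milman's proof of the Dvoretzky theorem~\cite{mil1971}, allows us to adjust the norm in each direction separately, and a fixed point argument makes the norms exactly equal. If this fails, then certain expected norms depend only on finitely many moments, and this is where the even integers come from.

Several of the ingredients are known. Brouwer's theorem was used to remove a small distortion in~\cite{brass1999,dek2000,swvi2008,kil2016}. Averaging over rotations was used to find exactly round sections of polynomials in~\cite{mil1988,doka2011}. Functions with vanishing projections in given directions are classical in tomography, see~\cite{losh1975}. An even cotype index also appears in Deville's theorem on $C^\infty$-smooth spaces~\cite{dev1989}, which we do not use.

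\section{Proof of Theorem~\ref{lp} for $p=\infty$}
\label{infty-sec}

We treat this case first, since it shows the topological step with no probability involved. The argument is close to those of~\cite{swvi2008,kil2016}.

\begin{defn}
Let $X=\{x_1,\ldots,x_l\}$, $l\ge2$, be a set of unit vectors in the Euclidean space $\R^k$, no two of them parallel. A normed space $Y$ \emph{omits} $X$ if there is no linear map $T:\R^k\to Y$ with
$$
\|Tx_1\|=\dots=\|Tx_l\|\ne0.
$$
\end{defn}

Given a finite set $P\subset\R^k$ that does not lie on a line, let $X$ contain one unit vector for each direction of a segment joining two points of $P$. If $T$ is as in the definition, then a multiple of $T$ is isometric on $P$. So a space that does not contain $P$ isometrically omits $X$. This is the only assumption that we use, and $X$ is fixed from now on.

We need the Poincar\'e--Miranda theorem~\cite{mir1940}: a continuous map $F$ from an $l$-dimensional box to $\R^l$ has a zero if, for every $j$, the coordinate $F_j$ is nonpositive on one of the two faces orthogonal to the $j$-th axis and nonnegative on the other.

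Choose $\tau>1$ such that $\tau|\langle x_i,x_j\rangle|\le1$ for $i\ne j$. Suppose $Y$ contains a $K$-isomorphic copy of $\ell_\infty^n$ with $n$ large. The finite form of James's blocking argument~\cite{jam1964} gives $u_1,\ldots,u_l\in Y$ such that
$$
\tau^{-1}\max_i|c_i|\le\Big\|\sum_i c_iu_i\Big\|\le\max_i|c_i|
$$
for all scalars $c_i$. For $t\in[1,\tau]^l$ put $T(t)x=\sum_i t_i\langle x_i,x\rangle u_i$. The largest absolute value of a coefficient in $T(t)x_j$ is $t_j$. Hence $\|T(t)x_j\|\le1$ when $t_j=1$, and $\|T(t)x_j\|\ge1$ when $t_j=\tau$. By the Poincar\'e--Miranda theorem there is $t$ for which all these norms equal $1$, so $Y$ does not omit $X$.

\section{Random operators and the growth function}
\label{random-sec}

Fix unit vectors $y_1,\ldots,y_n$ in a normed space $Y$, and put
$$
w=\frac1{\sqrt n}\max\Big\{\Big\|\sum_s c_sy_s\Big\| : \sum_s c_s^2\le1\Big\}\le 1.
$$
By duality, $\frac1n\sum_s f(y_s)^2\le w^2$ for every $f\in Y^*$ with $\|f\|\le 1$. The letters $C,c$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $X$, and not on $Y$ or on the vectors $y_s$.

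\begin{defn}
A \emph{density} is a bounded, even, nonnegative measurable function $h$ on $\R^k$ with compact support. Its \emph{mass} is $\int h$. Take a Poisson point process $g_1,\ldots,g_\nu$ in $\R^k$ with intensity $h$, and independent indices $s_1,\ldots,s_\nu$ uniform in $\{1,\ldots,n\}$. Define a random operator $T_h:\R^k\to Y$ by
$$
T_hx=\sum_{i=1}^\nu\langle g_i,x\rangle y_{s_i}.
$$
\end{defn}

The operator $T_h$ is symmetrically distributed, and $T_{h+h'}$ has the law of the sum of independent copies of $T_h$ and $T_{h'}$. Therefore
\begin{equation}
\label{monot}
\E\|T_hx\|\le\E\|T_{h+h'}x\|\le\E\|T_hx\|+\E\|T_{h'}x\|.
\end{equation}

For a unit vector $x$ and an integrable function $h$, let $\pi_xh$ be the image of the measure $h(g)\,dg$ under $g\mapsto\langle g,x\rangle$. The law of $T_hx$ depends only on $\pi_xh$. In particular, for a radial density $h$ the number
$$
G(h)=\E\|T_hx\|
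$$
is the same for all unit vectors $x$. The dilation $h^{(r)}(g)=r^{-k}h(g/r)$ preserves the mass, and $G(h^{(r)})=rG(h)$.

\begin{defn}
Let $\beta$ be the uniform probability density on the unit ball of $\R^k$. The \emph{growth function} of the vectors $y_1,\ldots,y_n$ is $a(N)=G(N\beta)$, for real $N>0$.
\end{defn}

By~\eqref{monot} the function $a$ is nondecreasing and subadditive. We have
\begin{equation}
\label{a-basic}
a(tN)\le2t\,a(N)\quad\text{for } t\ge1,\qquad a(N)\le N,\qquad a(1)\ge c,
\end{equation}
where the last bound comes from the event $\nu=1$.

\begin{lem}
\label{conc}
Suppose a density $h$ has mass at most $\mu$ and vanishes outside the ball of radius $R$. Let $x$ be a unit vector and $Z=\|T_hx\|$. Then for all $\lambda\ge1$
$$
\P\Big(|Z-\E Z|>C\lambda\big(Rw\sqrt\mu+\sqrt{R\,\E Z}+R\big)\Big)\le Ce^{-\lambda}.
$$
\end{lem}

\begin{proof}
We use Talagrand's inequality~\cite{tal1996} in the following form, see~\cite[Chapter~7]{led2001}. Let $\xi_1,\ldots,\xi_M$ be independent identically distributed symmetric vectors in a finite-dimensional normed space, with $\|\xi_i\|\le R$. Put $S=\|\sum\xi_i\|$ and $\sigma^2=\max_{\|f\|\le1}\sum\E f(\xi_i)^2$. Then, with an absolute constant $C$,
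$$
\P(|S-\E S|\ge t)\le C\exp\Big(-\frac{t^2}{C(\sigma^2+R\,\E S+Rt)}\Big).
$$
Let $\xi_i=\langle g,x\rangle y_s$ with probability $\frac1M\int h$, where $g$ has law proportional to $h$ and $s$ is uniform, and let $\xi_i=0$ otherwise. Then $\sigma^2\le R^2w^2\mu$. As $M\to\infty$, the number of selected summands converges to $\nu$ in total variation and has bounded second moment. Hence $S\to Z$ in total variation and $\E S\to\E Z$, and the claim follows.
\end{proof}

For subsymmetric sequences the growth function is easy to identify.

\begin{lem}
\label{limit}
Let $(e_s)$ be a subsymmetric sequence of unit vectors, and $\varphi(m)=\|e_1+\dots+e_m\|$. Suppose for every $n$ we are given $n$ unit vectors in some normed space that are $K$-equivalent to $e_1,\ldots,e_n$. Let $a_n$ be their growth function, and let $a(N)$ be the limit of $a_n(N)$ along a fixed nonprincipal ultrafilter. Then
$$
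c\,\varphi(\lceil N\rceil)\le a(N)\le C\varphi(\lceil N\rceil)\quad\text{for all } N\ge1,
$$
with constants that depend on $k$, $K$ and $(e_s)$.
\end{lem}

\begin{proof}
For fixed $N$ the probability that two of the indices $s_i$ coincide tends to zero as $n\to\infty$. Since $\|T_{N\beta}x\|\le\nu$, this event does not affect the limit. Condition on $\nu$ and on distinct values of the indices. The coefficients $\langle g_i,x\rangle$ are independent, symmetric, and bounded by $1$, and the mean of their absolute value depends only on $k$. By unconditionality and Jensen's inequality, the conditional mean of $\|T_{N\beta}x\|$ lies between $c\varphi(\nu)$ and $C\varphi(\nu)$.

Put $m=\lceil N\rceil$. We have $\varphi(\nu)\le C(1+\nu/m)\varphi(m)$ always, and $\varphi(\nu)\ge c\varphi(m)$ if $\nu\ge m$. It remains to note that $\E\nu=N$ and $\P(\nu\ge m)\ge c$.
\end{proof}

\section{Densities with equal moments. The geometrical part}
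\label{geom-sec}

In this section and the next we show that, if $Y$ omits $X$, then $G(h)$ is almost determined by finitely many moments of $h$.

\begin{defn}
A bounded radial function $\eta$ with compact support is \emph{balanced} if
$$
\int\eta(g)|g|^{2m}\,dg=0\quad\text{for } m=0,1,\ldots,l.
$$
\end{defn}

A balanced function can be replaced by a function that is visible along only one of the vectors $x_i$.

\begin{lem}
\label{ghost}
Suppose $\eta$ is balanced and vanishes outside the ball of radius $R$. Then there are even functions $\eta_1,\ldots,\eta_l$, vanishing outside the ball of radius $2R$, such that $\sup|\eta_i|\le C\sup|\eta|$ and
\begin{equation}
\label{proj}
\pi_{x_i}\eta_i=\pi_{x_i}\eta,\qquad \pi_{x_j}\eta_i=0\quad\text{for } j\ne i.
\end{equation}
\end{lem}

\begin{proof}
After a change of scale we may assume $R=1$. Fix $i$. The measure $\pi_{x_i}\eta$ is given by an even function $\sigma$ on $[-1,1]$ with $|\sigma|\le C\sup|\eta|$. The odd moments of $\sigma$ vanish. Averaging over rotations shows that $\int\eta(g)\langle g,x_i\rangle^{2m}\,dg$ is a multiple of $\int\eta(g)|g|^{2m}\,dg$. So all moments of $\sigma$ of order at most $l-2$ vanish, and the function
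$$
\phi(t)=\int_{-\infty}^t\frac{(t-u)^{l-2}}{(l-2)!}\,\sigma(u)\,du
$$
is zero for $|t|\ge1$. We have $\phi^{(l-1)}=\sigma$ almost everywhere, and $\phi,\phi',\ldots,\phi^{(l-1)}$ are bounded by $C\sup|\eta|$.

Take a smooth function $\rho$ on $x_i^\perp$ with integral $1$ and support in the unit ball. Put $\Phi(tx_i+g')=\phi(t)\rho(g')$ for $g'\in x_i^\perp$. For each $j\ne i$ the vectors $x_i,x_j$ are linearly independent, so there is $v_j$ with $\langle v_j,x_i\rangle=1$ and $\langle v_j,x_j\rangle=0$. Define
$$
\eta_i=\Big(\prod_{j\ne i}\partial_{v_j}\Big)\Phi .
$$
This function is bounded by $C\sup|\eta|$ and vanishes outside the ball of radius $2$. For a smooth function $\psi$ on $\R$ and a vector $x$, integration by parts gives
$$
\int\eta_i(g)\psi(\langle g,x\rangle)\,dg=(-1)^{l-1}\prod_{j\ne i}\langle v_j,x\rangle\int\Phi(g)\,\psi^{(l-1)}(\langle g,x\rangle)\,dg.
$$
For $x=x_j$, $j\ne i$, the product is zero. For $x=x_i$ the right hand side is $(-1)^{l-1}\int\phi\,\psi^{(l-1)}=\int\sigma\psi$. This proves~\eqref{proj}. Finally, replace $\eta_i$ by its even part, which preserves~\eqref{proj} because $\sigma$ is even.
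\end{proof}

\section{Densities with equal moments. The topological part}
\label{top-sec}

We now build a random substitute for the family $T(t)$ of Section~\ref{infty-sec}.

\begin{lem}
\label{step}
Suppose $Y$ omits $X$. Let $h$ and $h+\eta$ be radial densities that vanish outside the ball of radius $R$, and let $h$ have mass at most $\mu$, where $\mu\ge2$. Suppose there are even functions $\eta_1,\ldots,\eta_l$ that satisfy~\eqref{proj} and $|\eta_i|\le h/l$. Then
$$
|G(h+\eta)-G(h)|\le C\big(Rw\sqrt\mu+\sqrt{R\,G(h)}+R\big)\log\mu .
$$
\end{lem}

\begin{proof}
Put $M=\lceil\mu\rceil$. For $1\le i\le l$ and $1\le m\le M$ take independent random operators $A_{im}$ and $B_{im}$, corresponding to the densities
$$
\frac{h}{lM}\qquad\text{and}\qquad\frac{h}{lM}+\frac{\eta_i}{M}
$$
respectively. For $t\in[0,M]^l$ put
$$
T(t)=\sum_{i,m}\Big(\big(1-\theta_m(t_i)\big)A_{im}+\theta_m(t_i)B_{im}\Big),\qquad \theta_m(u)=\min\{1,(u-m+1)_+\}.
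$$
Every realization of $T(t)$ is continuous in $t$. At an integer point $t$ the operator $T(t)$ corresponds to the density
$$
h_t=h+\sum_i\frac{t_i}M\,\eta_i\le2h.
$$
By~\eqref{proj} we have $\pi_{x_j}h_t=\pi_{x_j}(h+t_j\eta/M)$, which does not involve the other coordinates of $t$. Thus, at integer points,
$$
\E\|T(t)x_j\|=G(h)\ \text{ if } t_j=0,\qquad \E\|T(t)x_j\|=G(h+\eta)\ \text{ if } t_j=M.
$$
By~\eqref{monot} all the means $\E\|T(t)x_j\|$ are at most $2G(h)$.

Let $\lambda=C_1\log\mu$ with $C_1$ large. Apply Lemma~\ref{conc} with this $\lambda$ to the $l(M+1)^l$ variables $\|T(t)x_j\|$, where $t$ is an integer point. The densities of the $2lM$ operators $A_{im},B_{im}$ have mass at most $1$, so each of these operators has more than $\lambda$ summands with probability at most $Ce^{-\lambda}$. The sum of the probabilities of all these exceptional events is less than $1$. Fix a realization in which none of them occurs.

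In this realization the operators $A_{im},B_{im}$ have norm at most $R\lambda$. Hence rounding the coordinates of $t$ down changes $T(t)$ by at most $2lR\lambda$ in norm. Consequently there is
$$
\Lambda\le C\big(Rw\sqrt\mu+\sqrt{R\,G(h)}+R\big)\log\mu
$$
such that, for every $j$, the norm $\|T(t)x_j\|$ is within $\Lambda$ of $G(h)$ on the whole face $t_j=0$, and within $\Lambda$ of $G(h+\eta)$ on the whole face $t_j=M$.

If $|G(h+\eta)-G(h)|>2\Lambda$, then the Poincar\'e--Miranda theorem gives a point $t$ with
$$
\|T(t)x_1\|=\dots=\|T(t)x_l\|=\frac{G(h)+G(h+\eta)}2>0 .
$$
This is impossible, because $Y$ omits $X$.
\end{proof}

A large change of the density can be made in many small steps.

\begin{lem}
\label{compare}
Suppose $Y$ omits $X$. Let $h_0,h_1$ be radial densities of mass at most $\mu$, $\mu\ge2$, that vanish outside the ball of radius $2R$. Suppose $\eta=h_1-h_0$ is balanced and vanishes outside the ball of radius $R$. Suppose also that for some $L\ge1$ we have $\min\{h_0,h_1\}\ge L^{-1}\sup|\eta|$ on the ball of radius $2R$. Then
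$$
|G(h_1)-G(h_0)|\le CL\Big(Rw\sqrt\mu+\sqrt{R\big(G(h_0)+G(h_1)\big)}+R\Big)\log\mu .
$$
\end{lem}

\begin{proof}
Take the functions $\eta_i$ from Lemma~\ref{ghost}, and put $S=\lceil C_1L\rceil$ with $C_1$ large. Every convex combination $h$ of $h_0$ and $h_1$ then satisfies $|\eta_i|/S\le h/l$, and $G(h)\le G(h_0)+G(h_1)$. Apply Lemma~\ref{step} to $h=h_0+\frac mS\eta$ and the perturbation $\eta/S$, for $m=0,\ldots,S-1$, and add the results.
\end{proof}

\section{Two inequalities for the growth function}
\label{ineq-sec}

The moments of $N\beta$ can be corrected by adding many short vectors and a few long ones. If we correct the low moments with short vectors and the high moments with long ones, we obtain inequalities that involve the growth function only. Put
$$
\Delta(N)=\big(w\sqrt N+\sqrt{a(N)}\big)\log N .
$$

\begin{lem}
\label{key}
Suppose $Y$ omits $X$, and $d\ge0$ is an integer. There are constants $C,C_0$, depending only on $X$ and $d$, such that for all $2\le r\le N$
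\begin{equation}
\label{gap}
a(N)\le C\Big(r^{-1}a(Nr^{2d})+r\,a(Nr^{-2d-2})+r^{C_0}\Delta(N)\Big),
\end{equation}
and, if $d\ge1$,
\begin{equation}
\label{drift}
\big|2^{-1/(2d)}a(2N)-a(N)\big|\le C\Big(r^{-1}a(Nr^{2d-2})+r\,a(Nr^{-2d-2})+r^{C_0}\Delta(N)\Big).
\end{equation}
\end{lem}

\begin{proof}
Put $f_0=N\beta$. To prove~\eqref{gap} put $f_1=0$ and $d'=d$. To prove~\eqref{drift} put $f_1=2N\beta^{(\theta)}$ with $\theta=2^{-1/(2d)}$, and $d'=d-1$. In both cases the left hand side of the required inequality is $|G(f_1)-G(f_0)|$. The numbers
$$
D_m=\int(f_1-f_0)(g)\,|g|^{2m}\,dg
$$
satisfy $|D_m|\le2N$. In the second case $D_d=0$, since $2\theta^{2d}=1$. So in both cases $D_m=0$ for $d'<m\le d$.

The functions $1,|g|^2,\ldots,|g|^{2l}$ are linearly independent on the unit ball. Hence there are radial functions $\rho_0,\ldots,\rho_l$ with $|\rho_m|\le C\beta$ such that, for $0\le m,m'\le l$, the integral $\int\rho_m|g|^{2m'}\,dg$ is $1$ if $m=m'$ and $0$ otherwise. With $m$ running through $0,\ldots,l$, put
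$$
\chi=\sum_{m\le d'}D_mr^{2m}\rho_m^{(1/r)}+\sum_{m>d}D_mr^{-2m}\rho_m^{(r)} .
$$
Then $\int\chi|g|^{2m}\,dg=D_m$ for all $m\le l$, so $\eta=f_1-f_0-\chi$ is balanced. It vanishes outside the ball of radius $r$. For a suitable constant $C_1\ge1$ we have $|\chi|\le\omega$, where
$$
\omega=C_1N\big(r^{2d'}\beta^{(1/r)}+r^{-2d-2}\beta^{(2r)}\big).
$$
By~\eqref{monot} and~\eqref{a-basic},
\begin{equation}
\label{omega}
G(\omega)\le C\big(r^{-1}a(Nr^{2d'})+r\,a(Nr^{-2d-2})\big).
\end{equation}

Consider the radial densities
$$
h_0=f_0+2\omega+\chi,\qquad h_1=f_1+2\omega .
$$
Their difference is $\eta$. Since $f_i\le h_i\le f_i+3\omega$, we have $0\le G(h_i)-G(f_i)\le3G(\omega)$ for $i=0,1$. In view of~\eqref{omega}, it remains to bound $|G(h_1)-G(h_0)|$ by $Cr^{C_0}\Delta(N)$.

On the ball of radius $2r$ both densities are at least $\omega\ge cNr^{-2d-2-k}$, while $\sup|\eta|\le CNr^{2d+k}$. So Lemma~\ref{compare} applies with
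$$
R=r,\qquad L=Cr^{4d+2k+2},\qquad \mu=CNr^{2d}.
$$
Here $\log\mu\le C\log N$, and $G(h_0)+G(h_1)\le Cr^{2d+1}a(N)$ by~\eqref{omega} and~\eqref{a-basic}. Together with $a(N)\ge c$ this gives the required bound.
\end{proof}

\section{Proof of Theorem~\ref{lp} for finite $p$}
\label{lp-sec}

Assume the contrary. Then for every $n$ there is a space that omits $X$ and contains $n$ unit vectors that are $K$-equivalent to the basis of $\ell_p^n$. Let $a$ be the limit of their growth functions. By Lemma~\ref{limit}, $a(N)$ is equivalent to $N^{1/p}$ for $N\ge1$.

The constants in Lemma~\ref{key} do not depend on the space, so~\eqref{gap} holds for $a$, with $w$ replaced by its limit. This limit is at most $1$. For $p>2$ it is zero, because then $w\le K/\sqrt n$. In both cases $p<2$ and $p>2$ we obtain $\Delta(N)=o(N^{1/p})$ as $N\to\infty$.

Choose the integer $d\ge0$ with $2d<p<2d+2$. Fix $r\ge 2$, divide~\eqref{gap} by $N^{1/p}$, and let $N\to\infty$. We get
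$$
1\le C\big(r^{2d/p-1}+r^{1-(2d+2)/p}\big),
$$
with $C$ independent of $r$. Both exponents are negative, so this fails for large $r$. The theorem is proved.

\section{Proof of Theorem~\ref{main}}
\label{main-sec}

By the Maurey--Pisier theorem~\cite{mapi1976}, an infinite-dimensional space $Y$ contains the spaces $\ell_p^n$ uniformly for $p=p(Y)$ and for $p=q(Y)$. So claim (i) follows from Theorem~\ref{lp}. Put
$$
q=q(Y),\qquad \kappa=\frac1{2q+2}.
$$
From now on the constants may also depend on $Y$ and on the constant $K$ below, but not on $n$.

Cotype gives a lower bound for the rate of growth. For every $q'>q$ there is $c=c(q')$ such that
\begin{equation}
\label{cotype}
a(N)\ge c\,(N/N')^{1/q'}a(N')\quad\text{for } N\ge N'>0 .
\end{equation}
Indeed, let $m=\lfloor N/N'\rfloor$ and let $S_1,\ldots,S_m$ be independent copies of $T_{N'\beta}x$. They are symmetric, so cotype $q'$ and H\"older's inequality give
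$$
a(N)\ge\E\Big\|\sum S_i\Big\|\ge c\,\E\Big(\sum\|S_i\|^{q'}\Big)^{1/q'}\ge c\,m^{1/q'}a(N').
$$
In particular, $a(N)\ge cN^{2\kappa}$ for $N\ge1$.

\begin{defn}
Unit vectors $y_1,\ldots,y_n\in Y$ are \emph{$K$-spread} if $\|\sum c_sy_s\|\le Kn^\kappa(\sum c_s^2)^{1/2}$ for all scalars $c_s$.
\end{defn}

The space $Y$ has type $p'$ with $1/p'=1/2+\kappa$. By H\"older's inequality, $K$-unconditional unit vectors are therefore $CK$-spread.

For $K$-spread vectors and $2\le N\le n$ we have
$$
w\sqrt N\le Kn^{\kappa-1/2}\sqrt N\le KN^\kappa\le C\sqrt{a(N)},
$$
and hence $\Delta(N)\le C\sqrt{a(N)}\log N\le CN^{-\kappa/2}a(N)$. So for every $d$ there is a positive $\delta\le1/(2d+2)$ such that the last term in Lemma~\ref{key} satisfies
\begin{equation}
\label{error}
r^{C_0}\Delta(N)\le Cr^{-1}a(N)\quad\text{for } 2\le r\le N^\delta,\ N\le n .
\end{equation}

\begin{lem}
\label{spread}
If $y_1,\ldots,y_n\in Y$ are $K$-spread and $\epsilon_s$ are independent random signs, then
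$$
c\,n^{1/q}\le\E\Big\|\sum_s\epsilon_sy_s\Big\|\le Cn^{1/2}.
$$
\end{lem}

\begin{proof}
We can write $T_{n\beta}x=\sum_s\zeta_sy_s$, where the $\zeta_s$ are independent symmetric variables. Their common law depends only on $k$ and has all moments finite. In a space of finite cotype the mean norm of such a sum is equivalent to $\E\|\sum\epsilon_sy_s\|$: one inequality is Jensen's, and the other is~\cite[Proposition~9.14]{leta1991}. So it suffices to prove that $c\,n^{1/q}\le a(n)\le Cn^{1/2}$. Below $N_0$ is a sufficiently large power of two, independent of $n$. By~\eqref{a-basic} we may assume $n\ge 2N_0^2$.

\emph{The upper bound.} Put $b(N)=a(N)/\sqrt N$, and let $B(N)$ be the supremum of $b$ on $[1,N]$. Use~\eqref{drift} and~\eqref{error} with $d=1$ and $r=N^\delta$. For $N_0\le N\le n$ we obtain
$$
b(2N)\le b(N)+Cr^{-1}\big(b(N)+b(Nr^{-4})\big)\le(1+CN^{-\delta})B(N),
$$
since $Nr^{-4}\ge1$. Hence $B(2^{m+1})\le(1+C2^{-\delta m})B(2^m)$ whenever $2N_0\le2^m\le n$. The product of these factors converges, and $B(2N_0)\le\sqrt{2N_0}$. Thus $b(n)\le C$.

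\emph{The lower bound.} Now put $b(N)=a(N)/N^{1/q}$, and let $B(N)$ be the supremum of $b$ on $[N,n]$. For $N_0\le N\le n/N_0$ use~\eqref{drift} and~\eqref{error} with
$$
d=q/2,\qquad r=\min\{N,n/N\}^\delta .
$$
Inequality~\eqref{cotype} with $q'=q(q+2)/(q+1)$ gives $r\,a(Nr^{-q-2})\le Cr^{-1/q}a(N)$. Therefore
$$
b(N)\le b(2N)+Cr^{-1/q}\big(b(N)+b(Nr^{q-2})\big).
$$
If $q=2$, then $Nr^{q-2}=N$. If $q>2$, then $2N\le Nr^{q-2}\le n$. Since $r\ge N_0^\delta$ is large, the terms with $b(N)$ can be moved to the left hand side, and in both cases
$$
b(N)\le(1+Cr^{-1/q})B(2N).
$$
Hence, whenever $N_0\le2^m$ and $2^{m+1}\le n/N_0$,
$$
B(2^m)\le\big(1+C\min\{2^m,2^{-m}n\}^{-\delta/q}\big)B(2^{m+1}).
$$
The product of these factors is bounded independently of $n$. So $b(N_0)\le CB(n/(2N_0))$. The left hand side is at least $c$ by~\eqref{a-basic}. The right hand side is at most $Cb(n)$, because $a$ is nondecreasing. Thus $b(n)\ge c$.
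\end{proof}

Claim (ii) follows at once, since for unconditional vectors $\|\sum y_s\|$ is equivalent to $\E\|\sum\epsilon_sy_s\|$.

We turn to claim (iii). For an operator $u$ from a finite-dimensional Euclidean space to $Y$, let $\alpha_m(u)$ be the least norm of a restriction of $u$ to a subspace of codimension less than $m$. Put $\ell(u)=(\E\|u\gamma\|^2)^{1/2}$, where $\gamma$ is a standard Gaussian vector. \emph{Weak cotype $q$} means that
$$
\max_m m^{1/q}\alpha_m(u)\le C\ell(u)\quad\text{for all such } u .
$$
Let the maximum be attained at $m$, and put $\alpha=\alpha_m(u)$. We may assume $\alpha>0$ and $m\ge2$, because $\alpha_1(u)=\|u\|\le\ell(u)$. Put $n=\lfloor m/2\rfloor$. Maximality gives $\alpha_n(u)\le3^{1/q}\alpha\le2\alpha$. So there is a subspace $F$ of codimension less than $n$ with $\|u|_F\|\le2\alpha$.

Choose orthonormal vectors $z_1,\ldots,z_n\in F$ with $\|uz_s\|\ge\alpha$ one after another. This is possible, since at every step the available subspace has codimension at most $2n-2<m$. The vectors $y_s=uz_s/\|uz_s\|$ are $2$-spread. By the contraction principle and Lemma~\ref{spread},
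$$
\ell(u)\ge c\,\alpha\,\E\Big\|\sum_s\epsilon_sy_s\Big\|\ge c\,\alpha\,n^{1/q}\ge c\,\alpha\,m^{1/q}.
$$
This completes the proof.

\section{Proof of Theorem~\ref{symm}}
\label{symm-sec}

Spreading models of $Y$ are finitely representable in $Y$. So for every $n$ there are unit vectors in $Y$ that are $2$-equivalent to $e_1,\ldots,e_n$. They are $K$-spread with $K$ independent of $n$. Let $a$ be the limit of their growth functions. It satisfies~\eqref{a-basic} and~\eqref{cotype}. It also satisfies~\eqref{gap} and~\eqref{drift} for $2\le r\le N^\delta$, with the last term replaced according to~\eqref{error}. By Lemma~\ref{limit} it suffices to show that $a(N)$ is equivalent to $N^{1/p}$ for some even $p$.

Call a positive function $f$ on $[1,\infty)$ \emph{almost increasing} if $f(N)\le Cf(N')$ for all $N\le N'$, and define \emph{almost decreasing} functions similarly. Let $\gamma_-$ be the supremum of those $\gamma$ for which $a(N)/N^\gamma$ is almost increasing. Let $\gamma_+$ be the infimum of those $\gamma$ for which it is almost decreasing. By~\eqref{cotype} and~\eqref{a-basic} we have $1/q\le\gamma_-\le\gamma_+\le1$.

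First we show that $\gamma_-=\gamma_+$. Take $\gamma\in(0,1]$ such that $2d<1/\gamma<2d+2$ for an integer $d$, and put $f(N)=a(N)/N^\gamma$. By~\eqref{gap}, for $r\ge2$ and $N\ge r^{1/\delta}$,
\begin{equation}
\label{no-max}
f(N)\le C\Big(r^{2d\gamma-1}f(Nr^{2d})+r^{1-(2d+2)\gamma}f(Nr^{-2d-2})+r^{-1}f(N)\Big).
\end{equation}
All three coefficients tend to zero as $r\to\infty$. Fix a large $r$ and put $N_0=r^{1/\delta}$. Then for every $N\ge N_0$ the value of $f$ at one of the points $Nr^{2d}$, $Nr^{-2d-2}$ is at least $2f(N)$.

Move to this point and repeat. We obtain a chain that starts at $N$, along which $f$ at least doubles at each step, and in which the ratios of consecutive points are bounded. Note that $f$ changes by a bounded factor when its argument does. There are two cases.

a) The chain stops at a point of $[1,N_0)$. Then $f(N)\le\sup_{[1,N_0]}f$. The chain passes within a bounded factor of every $N'\in[N_0,N]$, so $f(N)\le Cf(N')$ for these $N'$.

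b) The chain is infinite. Then it tends to infinity and passes within a bounded factor of every $N'\ge N$. So $f(N)\le Cf(N')$ for these $N'$, and $f(N')\to\infty$ as $N'\to\infty$.

If case (b) never occurs, then $f$ is almost decreasing. If it occurs once, then $f\to\infty$, so it occurs for all large $N$, and $f$ is almost increasing. Either way $\gamma\notin(\gamma_-,\gamma_+)$. The admissible values of $\gamma$ are dense in $(0,1]$, and so $\gamma_-=\gamma_+$.

Denote this common value by $1/p$, and put $b(N)=a(N)/N^{1/p}$. For every $\epsilon>0$ we have
\begin{equation}
\label{slow}
b(N')\le C_\epsilon\max\{N'/N,N/N'\}^\epsilon\,b(N)\quad\text{for all } N,N'\ge1 .
\end{equation}
If $p$ were not an even integer, then~\eqref{no-max} would hold for $f=b$, which contradicts~\eqref{slow} for small $\epsilon$ and large $r$. So $p$ is even.

Finally, use~\eqref{drift} with $d=p/2$ and $r=N^\delta$, and then~\eqref{slow} with $\epsilon=1/(p(p+2))$. For large $N$ this gives
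$$
|b(2N)-b(N)|\le Cr^{-2/p}\big(b(Nr^{p-2})+b(Nr^{-p-2})\big)+Cr^{-1}b(N)\le CN^{-\delta/p}\,b(N).
$$
Hence $b(2^m)$ converges to a finite positive limit, and $a(N)$ is equivalent to $N^{1/p}$.

\section{Particular classes of Banach spaces}
\label{cor-sec}

The conclusions of Theorems~\ref{main} and~\ref{symm} are isomorphic invariants. So in the following list the norm may be replaced by any equivalent one.

\begin{cor}
An infinite-dimensional Banach space $Y$ has property (D) in each of the following cases:

a) $Y$ contains a subspace isomorphic to $c_0$, or to $\ell_p$ with $p$ not an even integer;

b) $Y$ fails to have type $p$ for some $p<2$;

c) $Y$ is not reflexive and has cotype $q$ for some $q<4$;

d) $Y$ is a Banach lattice that has cotype $q$ for some $q<4$ and is not a weak Hilbert space;

e) $Y$ contains a subspace isomorphic to an Orlicz sequence space $\ell_M$, where $M$ is not equivalent at zero to any of $t^2,t^4,t^6,\ldots$
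\end{cor}

\begin{proof}
Case (a) follows from Theorem~\ref{lp}, and case (b) from Theorem~\ref{main}(i). In cases (c) and (d) a space without property (D) would have property (H). It would then be reflexive~\cite{pis1988}, and a Banach lattice with property (H) is a weak Hilbert space~\cite{nito1992}.

In case (e) the unit vectors of $\ell_M$ form a subsymmetric sequence, and the sum of $m$ of them has norm $1/M^{-1}(1/m)$. This is equivalent to $m^{1/p}$ only if $M$ is equivalent to $t^p$ at zero. So Theorem~\ref{symm} applies.
\end{proof}

Case (b) includes the spaces of Tsirelson, Schlumprecht, and Gowers--Maurey, all of which contain $\ell_1^n$ uniformly. Case (e) includes the Kalton--Peck twisted Hilbert space $Z_2$, which contains $\ell_M$ for a function $M$ equivalent at zero to $t^2\log^2t$, see~\cite{kape1979}.

\section{The even exponents}
\label{rest-sec}

The basic case of Problem~\ref{ost-prob} that is left open here is the following.

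\begin{prob}
Let $p$ be an even integer. Does every space isomorphic to $\ell_p$ have property (D)?
\end{prob}

Our method stops at these spaces for an algebraic reason. Suppose the $p$-th power of the norm of $Y$ is a homogeneous polynomial. Then $x\mapsto\|Tx\|^p$ is a form of degree $p$ for every linear map $T$. If $l$ exceeds the dimension of the space of such forms on $\R^k$, the numbers $\|Tx_1\|^p,\ldots,\|Tx_l\|^p$ satisfy a fixed linear relation. They cannot be varied independently, as the proof of Lemma~\ref{step} requires.

Spaces with a polynomial norm do have property (D). By the theorem of Dol'nikov and Karasev~\cite{doka2011}, a real form of even degree $p$ in sufficiently many variables is proportional to the $p/2$-th power of the standard quadratic form on some $k$-dimensional subspace. So an infinite-dimensional space with a polynomial norm contains every $\ell_2^k$ isometrically. Neither argument covers small non-polynomial perturbations of such norms.

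\end{document}
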